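# Entrywise Logarithmic Closure and Dichotomy of Planar Directed Graph Homomorphisms

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the complexity of counting weighted homomorphisms from planar directed graphs. Let $M$ be any square matrix with nonnegative algebraic entries, symmetric or not. Its partition function is (1) computable in polynomial time on all digraphs, (2) #P-hard in general but computable in polynomial time on planar digraphs, or (3) #P-hard on planar digraphs. The classification is decidable. In case (2), planarity is used only to evaluate Ising models on subgraphs of the input by the FKT algorithm. This case never occurs for unweighted targets.

We close $M$ under matrix products, entrywise products and linear operations on entrywise logarithms. The closure is described by finitely many rational subspaces. Unless the problem is #P-hard, it attaches canonical Boolean coordinates to certain sets of colors. These coordinates propagate along an input digraph and form Ising models, each of which embeds in the input. We show that their values can be absorbed into vertex weights, and the remaining sum is evaluated by domain reduction.

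## 1 Introduction

A *homomorphism* from a digraph $G$ to a digraph $H$ is a map between their vertices that sends arcs to arcs. A nonnegative $n\times n$ matrix $M$ defines a weighted count of such maps, the *partition function*
$$Z_M(G)=\sum_{\sigma:V(G)\to[n]}\ \prod_{(u,v)\in E(G)}M(\sigma(u),\sigma(v)).$$
We write $\mathrm{GH}(M)$ for the problem of computing $Z_M(G)$, and $\mathrm{PlGH}(M)$ for its restriction to planar digraphs.

On unrestricted inputs the picture is well understood. For symmetric matrices, dichotomies were proved for $0$–$1$, nonnegative, real and complex weights [8, 1, 11, 3]. The directed problem has a much richer family of tractable cases. Dyer, Goldberg and Paterson [7] classified acyclic targets, and Cai and Chen [2] gave a decidable dichotomy for all nonnegative algebraic matrices.

On planar inputs, the FKT algorithm [15, 12, 9] supplies further tractable cases. For Boolean counting constraint satisfaction problems (#CSP) it accounts for all of them [4]. On larger domains, Cai, Maran and Young [5] classified the symmetric nonnegative matrices whose diagonal entries can be separated by planar gadgets. Cai and Tang [6] and, independently, Liu and Meng [13] then classified all symmetric nonnegative matrices. On the other hand, Whistler [16] showed that tractability of planar #CSP with complex constraints of unbounded arity is undecidable unless $\mathrm{FP}=\#\mathrm P$. These results leave open the planar counterpart of the Cai–Chen theorem, which we prove here.

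There are two difficulties. First, the method of [2] repeatedly replaces the input by an instance on a smaller domain, and these instances need not be planar. Second, a vertex can carry one Ising spin for its incoming arcs and another for its outgoing arcs. For example, take the domain $\{\pm1\}^2$ and
$$M((a,b),(c,d))=2+bc. \tag{1.1}$$
The symmetric matrices $MM^{\mathsf T}$, $M^{\mathsf T}M$ and $\left(\begin{smallmatrix}0&M\\M^{\mathsf T}&0\end{smallmatrix}\right)$ are all tractable on planar graphs, but $\mathrm{PlGH}(M)$ is #P-hard (Remark 8.2). Now arrange the same interaction in three layers $\{\pm1\}$, $\{\pm1\}^2$, $\{\pm1\}$, with weight $2+ab$ from $a$ to $(b,c)$ and weight $2+cd$ from $(b,c)$ to $d$. This matrix is tractable on planar digraphs, because its two Ising models cross without interacting. In general, the number of spins, their couplings and the distance over which they propagate all depend on the colors.

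We use the symmetric dichotomy as a black box. We also use the technique of Cai and Tang [6] of passing to entrywise logarithms, under which realizable matrices form a linear space. Keeping one such space for each zero pattern gives a computable closure of $M$ and two conditions on it (Section 3). Section 4 extracts Boolean coordinates from the first condition. Section 5 gives a form of the Cai–Chen domain reduction. Sections 6 and 7 contain the main work: the coordinates assemble into planar Ising models, and these can be summed out.

**Theorem 1.1 (Classification of nonnegative matrices).** *There is an algorithm that assigns each square matrix $M$ with nonnegative algebraic entries to one of three classes, with the following properties.*

1. *In the first class, $\mathrm{GH}(M)$ is computable in polynomial time.*
2. *In the second class, $\mathrm{GH}(M)$ is #P-hard and $\mathrm{PlGH}(M)$ is computable in polynomial time.*
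3. *In the third class, $\mathrm{PlGH}(M)$ is #P-hard.*

*The first two classes consist of the matrices that satisfy (C1) and (C2) of Definition 3.3. Such a matrix is in the first class exactly when all its blocks have rank one.*

**Corollary 1.2 (Unweighted targets).** *For every digraph $H$ without parallel arcs, counting homomorphisms to $H$ is either computable in polynomial time on all digraphs or #P-hard on planar digraphs.*

## 2 Preliminaries

### 2.1 Definitions and Notations

Input digraphs may have loops and parallel arcs. Connected means weakly connected, and we may assume that inputs are connected. Computations are exact and take place in a fixed number field. For a finite set $\mathcal G$ of matrices, $\mathrm{PlGH}(\mathcal G)$ is the problem in which each arc is labeled by a member of $\mathcal G$.

Put $X=[n]$, and let $H$ be the digraph on $X$ whose arcs are the positive entries of $M$. We write $I$ and $J$ for the identity and all-ones matrices, and $\circ$ for the entrywise product. Relations, including the support $\operatorname{supp}N$ of a matrix, are identified with their $0$–$1$ matrices. A *partial equivalence* is an equivalence relation on a subset of $X$.

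The positive entries of a nonnegative matrix define a bipartite graph on its rows and columns. Each component with at least one edge is a *block* $A\times B$, with row set $A$ and column set $B$.

Functions $s_1,\dots,s_d:A\to\{\pm1\}$ are *jointly uniform* under a weight $w$ if all $2^d$ fibres of $(s_1,\dots,s_d)$ have the same weight. The default weight is $1$.

**Definition 2.1 (Ising block).** A block $A\times B$ of $N$ is *Ising* if
$$N(x,y)=u(x)v(y)\prod_{i=1}^d\bigl(1+\tau_i s_i(x)t_i(y)\bigr)\qquad(x\in A,\ y\in B),$$
where $d\ge0$, $u,v>0$, $0<\tau_i<1$, and $s_i,t_i$ take values in $\{\pm1\}$. We require that $u$ take the same multiset of values on all $2^d$ fibres of $(s_i)_i$, and likewise for $v$ and $(t_i)_i$. The terms $1+\tau_is_it_i$ are the *factors*. The $s_i$ and $t_i$ are the *row coordinates* and *column coordinates*, taken up to sign.

The row sums of an Ising block are proportional to $u$, and its column sums are proportional to $v$. Take its entrywise logarithm and project rows and columns onto the vectors of sum zero. This gives the *centered logarithm*
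$$\sum_{i=1}^d\operatorname{artanh}(\tau_i)\,s_it_i^{\mathsf T}. \tag{2.1}$$
If $\sum c_is_i$ takes values in $\{\pm1\}$, then squaring shows that $c_ic_j=0$ for $i\ne j$. So *the only $\pm1$-valued vectors in the span of jointly uniform $s_1,\dots,s_d$ are the $\pm s_i$.* In particular, (2.1) determines the factors.

### 2.2 Known Dichotomies and Hardness Results

**Theorem 2.2 ([6, Theorem C.1], [13, Theorem 1.1]).** *Let $N$ be symmetric, nonnegative and algebraic. Then $\mathrm{PlGH}(N)$ is #P-hard unless each nonzero connected component is, after relabeling,*
$$T\otimes ww^{\mathsf T}\quad\text{or}\quad\begin{pmatrix}0&T\otimes uv^{\mathsf T}\\T\otimes vu^{\mathsf T}&0\end{pmatrix}.$$
*Here $u,v,w$ are positive vectors, and $T$ is a possibly empty tensor product of matrices $\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$ with $a,b>0$ and $a\ne b$.*

**Theorem 2.3 (Bulatov–Grohe [1]).** *If a symmetric nonnegative algebraic matrix $N$ has a block of rank at least two, then $\mathrm{GH}(N)$ is #P-hard.*

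Call a digraph *two-sided* if all its arcs go from a left side to a right side. On a connected graph, the partition function of $\left(\begin{smallmatrix}0&N\\N^{\mathsf T}&0\end{smallmatrix}\right)$ is zero if the graph is not bipartite. Otherwise it is the sum of $Z_N$ over the two two-sided orientations. This gives the following.

**Corollary 2.4.** *Let $N$ be a nonnegative algebraic matrix, possibly rectangular.*

(a) *If some block of $N$ is not Ising, then $Z_N$ is #P-hard on planar two-sided digraphs.*

(b) *If some block has rank at least two, then $Z_N$ is #P-hard on connected two-sided digraphs.*

**Theorem 2.5 (FKT [9, 12, 15]).** *Given a planar multigraph and numbers $\kappa_e\in(-1,1)$ in a fixed real number field, the average of $\prod_{e=uv}(1+\kappa_e\xi_u\xi_v)$ over $\xi\in\{\pm1\}^V$ is computable in polynomial time.*

We use two more algorithmic facts. First-order statements about the reals with algebraic coefficients are decidable, and true existential statements have algebraic witnesses [14]. The lattice of multiplicative relations among given nonzero algebraic numbers is computable [10].

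## 3 The Entrywise Logarithmic Closure

In this section we define the closure of $M$, show that it is computable, and state the tractability criterion.

### 3.1 Definition of the Closure

For a nonnegative matrix $N$ with support $\Omega$, let $\log N\in\mathbb R^\Omega$ be the vector of logarithms of its positive entries. A subspace is *rational* if it is spanned by rational vectors.

**Definition 3.1.** Let $\mathcal R$ be the smallest set of nonnegative $X\times X$ matrices such that:

1. $\mathcal R$ contains $I$, $J$, $2J$ and $M$;
2. $\mathcal R$ is closed under transposition, matrix product and entrywise product;
3. for every $\Omega$, the set $\{\log N:N\in\mathcal R,\ \operatorname{supp}N=\Omega\}$ is empty or a rational subspace of $\mathbb R^\Omega$.

An algebraic matrix $N$ is *realizable* if $\mathrm{PlGH}(\mathcal G\cup\{N\})$ Turing reduces in polynomial time to $\mathrm{PlGH}(\mathcal G)$ for every finite set $\mathcal G\ni M$ of algebraic matrices.

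**Lemma 3.2.** *The subspaces describing $\mathcal R$ are computable from $M$. Every algebraic member of $\mathcal R$ is realizable.*

*Proof.* Contracting or deleting arcs realizes $I$, $J$ and, after scaling, $2J$. Reversing, subdividing and doubling arcs shows that the operations in item 2 preserve realizability.

For algebraic $N$, let $\operatorname{hull}(N)$ be the smallest rational subspace containing $\log N$. It is the annihilator of the multiplicative relations among the positive entries, so it is computable.

Let $N$ be realizable, and let $N'$ be algebraic with the same support and $\log N'\in\operatorname{hull}(N)$. We apply standard interpolation [8, 13]. Given an instance with $m$ arcs labeled $N'$, replace each by $j$ parallel arcs labeled $N$. The value becomes $\sum_\xi c_\xi\xi^j$, where $\xi$ ranges over the polynomially many products of $m$ positive entries of $N$. A Vandermonde system recovers the $c_\xi$. Since $N'$ satisfies every multiplicative relation of $N$, each $\xi$ determines the corresponding product of entries of $N'$. Thus $N'$ is realizable.

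Suppose next that all algebraic matrices with logarithm in $L$ or in $L'$ are realizable, where $L$ and $L'$ are rational subspaces. Then the same holds for $L+L'$. Indeed, rational linear projections split an algebraic matrix for $L+L'$ into an entrywise product of algebraic matrices for $L$ and $L'$.

Now start with the hulls of the four generators, summing those with the same support. At every stage the current subspaces describe a semialgebraic subset of $\mathcal R$ whose algebraic members are realizable. Decide whether this set satisfies item 2. If it does not, find algebraic members for which an operation gives a matrix $N$ outside the set. Add $\operatorname{hull}(N)$ to the subspace for $\operatorname{supp}N$. Each step creates a subspace or increases a dimension, so the process stops, and it stops at $\mathcal R$. ∎

### 3.2 The Criterion

A vector $w$ is *admissible* if $\operatorname{diag}(w)\in\mathcal R$.

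**Definition 3.3.** We consider two conditions on $M$.

- **(C1)** Every block of every member of $\mathcal R$ is Ising.
- **(C2)** For all partial equivalences $\theta,\eta\in\mathcal R$ and every admissible $w$, each block of $\theta\operatorname{diag}(w)\eta$ has rank one.

By Lemma 3.2 these are first-order statements with rational coefficients. Hence they are decidable, and a violation has an algebraic witness.

*In Sections 4–7 we assume (C1) and (C2).* In particular, all blocks of members of $\mathcal R$ are entrywise positive.

We use the following closure properties without comment. The set $\mathcal R$ is closed under taking supports and under real entrywise powers on the support. If $N\in\mathcal R$ and $w$ is admissible, then $Nw$ and the diagonal of $N$ are admissible, because $\operatorname{diag}(Nw)=I\circ(N\operatorname{diag}(w)J)$. So we may normalize rows. We may also divide by class sizes of a partial equivalence in $\mathcal R$.

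For $N\in\mathcal R$, define $N^\flat\in\mathcal R$ by multiplying each positive entry by the sum of its block and dividing by its row sum and column sum. Each block of $N^\flat$ is exactly the product of the factors of the corresponding block of $N$. In particular,
$$M=\operatorname{diag}(\alpha)M^\flat\operatorname{diag}(\beta)\quad\text{with }\alpha,\beta\text{ admissible and algebraic.} \tag{3.1}$$
Finally, put $N^\sharp=(N^\flat(N^\flat)^{\mathsf T})^\flat$. For a block of $N$ as in Definition 2.1, the matrix $N^\sharp$ has the block
$$N^\sharp(x,x')=\prod_i\bigl(1+\tau_i^2s_i(x)s_i(x')\bigr)\qquad(x,x'\in A). \tag{3.2}$$

## 4 Cells and Bits

A *cell* is the row set of a block of a member of $\mathcal R$. Equivalently, it is a class of a partial equivalence in $\mathcal R$. Column sets are cells, and so are nonempty intersections of cells. In this section we attach Boolean coordinates to every cell and determine how $\mathcal R$ acts on them.

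**Lemma 4.1 (Bits).** *Every cell $A$ has jointly uniform functions $s_1,\dots,s_d:A\to\{\pm1\}$, called its bits, with the following properties.*

(a) *In a block with row set $A$, each row coordinate is some $\pm s_i$. The same holds for columns.*

(b) *In a block $A\times A$, each factor has the form $1+\kappa s_i(x)s_i(y)$.*

(c) *Some $N_A\in\mathcal R$ has the block $A\times A$, equal to $\prod_{i=1}^d(1+\tau_is_i(x)s_i(y))$ with all $\tau_i\in(0,1)$.*

*Proof.* Among blocks with row set $A$, choose one with the largest number $d$ of factors, say in the matrix $N$. Let the $s_i$ be its row coordinates and put $N_A=N^\sharp$. This gives (c).

Let $N'$ have another block with row set $A$. On $A\times A$, the centered logarithm of $N_A\circ N'^\sharp$ is a sum of two positive semidefinite matrices. Its column space is therefore the sum of their column spaces, and by maximality it has dimension at most $d$. Hence the row coordinates of $N'$ lie in the span of the $s_i$. This proves (a).

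By (a), the centered logarithm of any block $A\times A$ is $\sum c_{ij}s_is_j^{\mathsf T}$, where $(c_{ij})$ has at most one nonzero entry in each row. Taking the entrywise product with a large entrywise power of $N_A$ makes every diagonal coefficient nonzero and leaves the other coefficients unchanged. So the off-diagonal coefficients vanish, which proves (b). ∎

We fix a sign for each bit. Statements that a function "is a bit" are understood up to sign.

**Lemma 4.2 (Balance).** *If $w$ is admissible and does not vanish identically on $A$, then the bits of $A$ are jointly uniform under $w$.*

*Proof.* On $A$, the vector $N_Aw$ is positive and constant on each fibre of the bits. The block $A\times A$ of $\operatorname{diag}(N_Aw)N_A$ is Ising, with the same factors as $N_A$. Its row sums are proportional to $N_Aw$ and take the same multiset of values on every fibre. So $N_Aw$ is constant on $A$. The tensor product of the matrices $\left(\begin{smallmatrix}1+\tau_i&1-\tau_i\\1-\tau_i&1+\tau_i\end{smallmatrix}\right)$ is invertible and has constant row sums. Hence all fibres have equal weight. ∎

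For cells $A,B$, call $K\in\mathcal R$ a *kernel from $A$ to $B$* if its rows in $B$ sum to one, and $K(y,x)>0$ implies $(y\in B\iff x\in A)$. Such a kernel maps functions on $A$ to functions on $B$.

**Lemma 4.3 (Transport).** *Let $K$ be a kernel from $A$ to $B$. For each bit $s$ of $A$, either $Ks=0$ or $Ks=\kappa t$, where $t$ is a bit of $B$ and $0<|\kappa|\le1$. If $A=B$, then $t=s$. For every set of distinct bits, $K(\prod s)=\prod Ks$.*

*Proof.* The matrix $KN_A$ has the block $B\times A$, with row sums $|A|$. Its column sums are constant, by Lemma 4.2 applied to $K^{\mathsf T}\mathbf 1$. So this block equals the product of its factors, say $\prod_{i\in E}(1+\kappa'_it_i(y)s_i(x))$.

For $\chi=\prod_{i\in S}s_i$ we have $N_A\chi=|A|\bigl(\prod_{i\in S}\tau_i\bigr)\chi$. Therefore $K\chi=\prod_{i\in S}(\kappa_i'/\tau_i)t_i$ if $S\subseteq E$, and $K\chi=0$ otherwise. The bound on $\kappa$ holds because $K$ is stochastic on $B$. The case $A=B$ follows from Lemma 4.1(b). ∎

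**Lemma 4.4 (Restriction).** *Let $A'\subseteq A$ be cells. Each bit of $A$ is constant on $A'$ or restricts to a bit of $A'$. Distinct bits with nonconstant restrictions give distinct bits of $A'$.*

*Proof.* We first observe that the lemma holds if the nonconstant restrictions are jointly uniform on $A'$. Let $\theta\in\mathcal R$ have $A'$ as a class. These restrictions then span the column space of the centered logarithm of $N_A\circ\theta$ on $A'\times A'$, so they are distinct bits of $A'$.

In general, let $D$ be the domain of $\theta$. The set $A\cap D$ is a cell. By Lemma 4.2 with $w=\mathbf 1_D$ and the observation, the bits of $A$ restrict to distinct bits of $A\cap D$. Let $K$ be the row normalization of $\theta\circ\operatorname{supp}N_A$. It is an idempotent kernel from $A\cap D$ to itself, so Lemma 4.3 gives $Ks\in\{0,s\}$.

The bits with $Ks=s$ are constant on $A'$. Every nonempty product of the remaining bits has average zero on $A'$, so these are jointly uniform there. The observation applies. ∎

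**Lemma 4.5.** *Let $K$ be a kernel from $A$ to $B$, and let $s$ be a bit of $A$. Exactly one of the following holds, simultaneously for all blocks $B'\times A'$ of $K$ with $A'\subseteq A$.*

(a) *$Ks=\kappa t$ with $|\kappa|=1$. Then $s$ is constant on $A'$, and $t(y)=\kappa s(x)$ on the block.*

(b) *$Ks=\kappa t$ with $0<|\kappa|<1$. Then $1+\kappa t(y)s(x)$ is a factor of the block.*

(c) *$Ks=0$. Then $s|_{A'}$ is neither constant nor a column coordinate.*

*Proof.* By Lemma 4.4, $s|_{A'}$ is constant or a bit of $A'$. By Lemma 4.2, the bits of $A'$ are jointly uniform under the column weights of the block. So on $B'$ the function $Ks$ is the constant $\pm1$ if $s|_{A'}$ is constant. It is $\pm\tau_i$ times the $i$th row coordinate if $s|_{A'}$ is the $i$th column coordinate, and it is zero otherwise. By Lemma 4.3, $|Ks|$ is constant on $B$. ∎

## 5 Domain Reduction

In this section we evaluate sums over $\operatorname{Hom}(G,H)$ with admissible vertex weights. The procedure is the domain reduction of Cai and Chen [2]. We give it in a form that also describes the conditional distributions needed in Section 7. Planarity is not used here.

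### 5.1 Regions and Labels

Let $P_k$ be the directed path $0\to1\to\dots\to k$. The product $G\times P_k$ has an arc $(u,i)\to(v,i+1)$ for each arc $(u,v)$ of $G$ and each $i<k$. We call $i$ the *level*. Let $V_k(G)$ be the set of components of $G\times P_k$ that meet levels $0$ and $k$. Thus $V_0(G)=V(G)$.

Add a level at the top. If the component containing $R\in V_k(G)$ belongs to $V_{k+1}(G)$, call it $R^+$. Adding a level at the bottom defines $R^-$ in the same way. These are the *parents* of $R$. We call the members of $V_k(G)$ *regions* when $G$ is an input, and the members of $V_k(H)$ *labels*.

Define a digraph $G_k$ on $V_k(G)$ as follows. Put $G_0=G$. For $k\ge1$, draw an arc $R^-\to R^+$ for each $R\in V_{k-1}(G)$ with two parents.

**Lemma 5.1.** *The blocks of the adjacency matrix of $G_k$ are indexed by $U\in V_{k+1}(G)$. The block of $U$ has row set $\{Q:Q^+=U\}$ and column set $\{Q:Q^-=U\}$. In particular, both parent maps are onto.*

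*Proof.* The case $k=0$ is the definition. For $k\ge1$, cut $G\times P_{k+1}$ into a lower part on levels $0,\dots,k$ and an upper part on levels $1,\dots,k+1$. They overlap in a middle part.

Inside $U$, a lower component that meets level $0$ also meets level $k$, and so is some $Q$ with $Q^+=U$. A lower component that misses level $0$ is a single middle component, and lies inside an upper component. The symmetric statements hold for upper components. Thus $U$ is the union of the listed regions, glued along middle components. A middle component shared by a lower and an upper listed region meets levels $1$ and $k$. These shared components are exactly the arcs of $G_k$. ∎

For a word $\omega\in\{+,-\}^k$, iterating the parent maps gives a partial surjection $x\mapsto x^\omega$ from $X$ onto $V_k(H)$. For words of equal length, let $E_{\omega,\omega'}$ be the relation "$x^\omega=y^{\omega'}$, both being defined".

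**Lemma 5.2.** *All $E_{\omega,\omega'}$ belong to $\mathcal R$. Moreover, $m\to m'$ is an arc of $H_k$ if and only if $m^+=m'^-$.*

*Proof.* For empty words the relation is $I$. Suppose the first claim holds for length $k$. Pull $H_k$ back to $X\times X$ along words $\omega_1,\omega_2$ of length $k$. The result is $\operatorname{supp}M$ if $k=0$. Otherwise it is $\operatorname{supp}(E_{\omega_1,\omega-}E_{\omega+,\omega_2})$, for any $\omega$ of length $k-1$.

This matrix lies in $\mathcal R$, so its blocks are positive. By Lemma 5.1 it equals $E_{\omega_1+,\omega_2-}$, which proves the second claim for $k$. The other relations of length $k+1$ are supports of products of these relations and their transposes. ∎

The numbers $|V_k(H)|$ are nonincreasing. Fix $k_0\ge1$ such that both parent maps on $V_k(H)$ are bijections for every $k\ge k_0$.

The *height* of a connected digraph $G$ is the supremum of the $k$ with $V_k(G)\ne\varnothing$. A region without parents is a whole component of the product of $G$ with the two-way infinite path, and all such components are translates of one another. So if $k$ is less than the height, every region in $V_k(G)$ has a parent. If $k$ equals the height, $V_k(G)$ has one element.

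**Lemma 5.3.** *Each $\lambda\in\operatorname{Hom}(G_k,H_k)$ induces a unique $\lambda'\in\operatorname{Hom}(G_{k+1},H_{k+1})$ with $\lambda'(R^\pm)=\lambda(R)^\pm$. If $k$ is less than the height of $G$, then the maps inducing a given $\lambda'$ form the product, over $R\in V_k(G)$, of the nonempty sets*
$$\Phi_R=\{m\in V_k(H):m^\pm=\lambda'(R^\pm)\text{ for each parent }R^\pm\text{ of }R\}.$$

*Proof.* A homomorphism maps blocks into blocks, so Lemma 5.1 defines $\lambda'$, which clearly preserves arcs. Conversely, any choice $\lambda(R)\in\Phi_R$ is a homomorphism by Lemma 5.2. If $R$ has two parents, $\Phi_R$ is nonempty because $\lambda'$ preserves arcs. If $R$ has one parent, it is nonempty because the parent maps are onto. ∎

For $\sigma\in\operatorname{Hom}(G,H)$, let $\sigma_k$ be the induced map on $V_k(G)$. Thus $\sigma_k(R)$ is the label containing the image of $R$, and $\sigma_k$ determines $\sigma_j$ for all $j\ge k$.

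### 5.2 Summing with Admissible Weights

Call a function $f$ on $V_k(H)$ *admissible* if $x\mapsto f(x^\omega)$, extended by zero, is admissible. Dividing by fibre sizes and multiplying by $E_{\omega',\omega}$ shows that this does not depend on $\omega$. In the same way, summing over the fibres of a parent map preserves admissibility.

A *weight system* on $G$ is a family of admissible vectors $w_v$ such that $w(\sigma):=\prod_vw_v(\sigma(v))$ is positive for all $\sigma\in\operatorname{Hom}(G,H)$.

**Lemma 5.4.** *Let $w$ be a weight system on a connected digraph $G$, and let $k$ be at most its height. There are admissible functions $f_R$, for $R\in V_k(G)$, such that*
$$\sum_{\sigma:\ \sigma_k=\lambda}w(\sigma)=\prod_Rf_R(\lambda(R))>0\qquad(\lambda\in\operatorname{Hom}(G_k,H_k)).$$
*If the weights lie in a fixed number field, then $\sum_\sigma w(\sigma)$ is computable in polynomial time.*

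*Proof.* For $k=0$ take $f_v=w_v$. To pass from $k$ to $k+1$, Lemma 5.3 lets us sum each $f_R$ separately over $\Phi_R$. The sum is positive. If $R$ has one parent, the sum is an admissible function of the label of that parent.

If $R$ has two parents, the sum is an entry of
$$B(\ell,\ell')=\sum_{m:\ m^-=\ell,\ m^+=\ell'}f_R(m).$$
The pullback of $B$ is $E_{\omega-,\omega-}\operatorname{diag}(\tilde f)E_{\omega+,\omega+}$, where $\tilde f(x)$ is $f_R(x^\omega)$ divided by the size of the fibre of $x$. By (C2) its blocks have rank one. So $B(\ell,\ell')=a(\ell)b(\ell')$ on the support, where $a$ is the row sum and $b$ is the column sum divided by the block sum. Both are admissible. Assign $a$ to $R^-$ and $b$ to $R^+$, and multiply the functions assigned to each parent. This completes the induction.

To compute the total, stop when $k$ reaches the height or $k_0$. In the first case there is one region. In the second, $H_k$ is the digraph of a permutation, so each component of $G_k$ has at most $n$ homomorphisms to it. There are at most $k_0$ rounds, each with at most $|V(G)|$ regions. Hence the number of operations and the bit lengths are polynomial. ∎

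## 6 Germs and Sheets

Fix a connected digraph $G$. In this section we follow bits along walks of $G$ and organize the factors of $M^\flat$ into connected pieces, called sheets. The main result is Lemma 6.4, which shows that the relevant sheets embed in $G$.

### 6.1 Kernels of Walks

Start with $D_v=X$ for all $v$. Whenever an arc at $v$ has no matching arc of $H$ for some colors of $D_v$, with the other end in the current set at the other endpoint, delete these colors. The process stops after at most $n|V(G)|$ deletions. The final vectors $\mathbf 1_{D_v}$ are admissible, and $\sigma(v)\in D_v$ for every homomorphism $\sigma$. We assume that all $D_v$ are nonempty, since otherwise $Z_M(G)=0$.

A *step* $e$ from $u$ to $v$ is an arc traversed in either direction. For $y\in D_v$ and $x\in D_u$, let $K_e(y,x)$ be $M^\flat(x,y)$ for a forward step and $M^\flat(y,x)$ for a backward step, and then normalize the rows. All other entries are zero. For a walk $W=e_1\cdots e_j$ from $u$, put
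$$K_W=K_{e_j}\cdots K_{e_1},\qquad\theta_W=\operatorname{supp}(K_W^{\mathsf T}K_W).$$
The empty walk has kernel $\operatorname{diag}(\mathbf 1_{D_u})$. The relation $\theta_W$ is an equivalence on $D_u$, and its classes are the column sets of the blocks of $K_W$.

Write $W^{-1}$ for the reversed walk. For walks $W,W'$ from $u$, the relation $\theta_{WW^{-1}W'}=\operatorname{supp}(\theta_W\theta_{W'}\theta_W)$ is the join of $\theta_W$ and $\theta_{W'}$.

Start $W$ at level $0$, and add $1$ for a forward step and $-1$ for a backward step. The interval $[-p,q]$ of levels visited is the *range* of $W$, and $p+q$ is its *height*. Started at $(u,p)$, the walk lies in a region $R(W)\in V_{p+q}(G)$. For $x\in D_u$, let $\ell_W(x)\in V_{p+q}(H)$ be the component containing $(x,p)$. This equals $x^\omega$, where $\omega$ records the order in which the range grows. For a homomorphism $\sigma$,
$$\sigma_{p+q}(R(W))=\ell_W(\sigma(u)). \tag{6.1}$$

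**Lemma 6.1.** *Colors $x,x'\in D_u$ are $\theta_W$-equivalent if and only if $\ell_W(x)=\ell_W(x')$. Hence, among walks from $u$, the relation $\theta_W$ depends only on the range and grows with it. It is the same for all walks of height at least $k_0$.*

*Proof.* Equivalent colors are clearly in the same component. For the converse, lift $W$ to the universal cover of $G$. Let $\mathcal T$ be the finite tree of vertices within distance $n|V(G)|$ of the lifted walk. By the definition of the sets $D_v$, the colors $x,x'$ at the start of the walk extend to homomorphisms $\sigma,\sigma':\mathcal T\to H$. Moreover, along the walk every homomorphism of $\mathcal T$ takes values in the sets $D_v$.

Let $a,b$ be a lowest and a highest vertex of the lifted walk. A region of $\mathcal T$ containing both $a$ and $b$ contains the region of the walk. So $\sigma$ and $\sigma'$ give it the same label.

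Construct a homomorphism $\sigma''$ by Lemma 5.3, starting at the top region and working downwards. Regions containing $a$ take their labels from $\sigma$, regions containing $b$ take their labels from $\sigma'$, and every other region takes any element of its set $\Phi_R$. This is consistent, since the parents of a region contain it.

We obtain $\sigma''(a)=\sigma(a)$ and $\sigma''(b)=\sigma'(b)$. So the value of $\sigma''$ at the start is equivalent to $x$ for one prefix of $W$, and to $x'$ for another. The relation of a prefix is contained in $\theta_W$, so $x$ and $x'$ are $\theta_W$-equivalent.

For the last assertion, compare $W$ and $W'$ with $WW^{-1}W'$ and use the injectivity of the parent maps from $k_0$ on. ∎

Let $W$ go from $u$ to $v$. A cell $A\subseteq D_u$ is *$W$-closed* if it is a union of $\theta_W$-classes. Let $AW$ be the set of rows of $K_W$ that meet the columns $A$. Then $AW$ is a cell: it is the row set of a block of $K_W\theta$, for any $\theta\in\mathcal R$ with class $A$. Also $K_W$ is a kernel from $A$ to $AW$, and $(AW)W^{-1}=A$. A cell is $W_1W_2$-closed exactly when it is $W_1$-closed and its image is $W_2$-closed.

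Consider triples $(u,A,s)$, where $A\subseteq D_u$ is a cell and $s$ is a bit of $A$. We say that $W$ *lifts* at this triple if $A$ is $W$-closed and $K_Ws\ne0$. Then $K_Ws=\kappa t$, and $W$ carries the triple to $(v,AW,t)$ with *strength* $\kappa$.

The lift of one step is a *link*. It is *hard* if $|\kappa|=1$ and *soft* otherwise. By Lemma 4.5, the reversed step carries the triple back with the same strength. A walk lifts exactly when its steps lift in succession, and strengths multiply.

### 6.2 Maximal Extensions of Bits

A triple $(u,A,s)$ is a *thread* if some walk $W$ lifts at it and $A$ is a single $\theta_W$-class. We call $W$ a *witness*. By Lemma 4.5, this says that $s$ is a column coordinate of the block of $K_W$ with column set $A$. The lift of a witness contains a soft link. If $W$ is a witness and $W'$ lifts, then $WW^{-1}W'$ is again a witness.

Write $(u,A,s)\le(u,B,t)$ if $A\subseteq B$ and $t|_A=\pm s$. A maximal thread is a *germ*.

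**Lemma 6.2 (Extension).** *Let $(u,A,s)$ be a thread with witness $W$. Let $W'$ be a walk from $u$, and let $A'$ be a $\theta_{W'}$-class meeting $A$. Suppose that either*

(a) *$s$ is constant on $A\cap A'$, or*

(b) *$s=\pm s'$ on $A\cap A'$, where $(u,A',s')$ is a thread with witness $W'$.*

*Then there is a thread $(u,B,t)\ge(u,A,s)$ with $B\supseteq A\cup A'$ at which $W$ and $W'$ both lift. In case (a), $t$ is constant on each $\theta_{W'}$-class in $B$.*

*Proof.* Let $B$ be the class of the join of $\theta_W$ and $\theta_{W'}$ that contains $A$. Let $\Pi$ be the row normalization of $(K_W^{\mathsf T})^\sharp$. Let $\Pi'$ be the row normalization of $\theta_{W'}$ in case (a), and of $(K_{W'}^{\mathsf T})^\sharp$ in case (b). By (3.2), both matrices are symmetric and positive semidefinite.

Extend $s$ by zero outside $A$ to a vector $\tilde s$. This is an eigenvector of $\Pi$ with positive eigenvalue. It is not orthogonal to $\mathbf 1_{A'}$ in case (a), or to $s'\mathbf 1_{A'}$ in case (b). These are eigenvectors of $\Pi'$ with positive eigenvalues. Hence $\langle\tilde s,Y\tilde s\rangle>0$ for $Y=\Pi\Pi'\Pi$.

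The matrix $Y$ has the doubly stochastic block $B\times B$. By Lemma 4.1(b), the image of this block is spanned by products of bits $t$ of $B$ with $Yt\ne0$. One such product is not orthogonal to $\tilde s$. By Lemma 4.4, one of its bits $t$ satisfies $t|_A=\pm s$.

Thus $W$ lifts at $(u,B,t)$ by Lemma 4.5. By Lemma 4.3, $\Pi$ and $\Pi'$ act on $t$ by scalars, so $\Pi't\ne0$. Hence, on some $\theta_{W'}$-class, $t$ is constant or, in case (b), a column coordinate of $K_{W'}$. Lemma 4.5 shows that $W'$ lifts and gives the last assertion. The walk $WW^{-1}W'$ is a witness. ∎

**Lemma 6.3.**

(a) *Two germs at $u$ are equal if their bits agree up to sign, and are nonconstant, on a common subcell. In particular, each thread lies below exactly one germ.*

(b) *A walk that lifts at a thread also lifts at the germ above it.*

(c) *In case (a) of Lemma 6.2, $W'$ lifts at the germ above $(u,A,s)$ through hard links only.*

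(d) *A link at a germ leads to a germ.*

*Proof.* (a) By Lemma 4.4, the two bits agree up to sign on the intersection of their cells. Lemma 6.2(b) and maximality show that each cell contains the other. So the germs coincide.

(b) Let $W_1$ lift at the thread, and let $W_0$ be a witness. Apply Lemma 6.2(b) to the germ and to the witness $W_0W_0^{-1}W_1$ of the thread. By maximality this witness lifts at the germ, and hence so does $W_1$.

(c) This follows from Lemma 6.2(a), part (b) and Lemma 4.5.

(d) Let $e$ carry a germ $g=(u,A,s)$ with witness $W$ to $g_1=(v,Ae,t)$. Then $g_1$ is a thread with witness $e^{-1}W$. Let $g_2$ be the germ above it, with cell $B$. By (b), $e^{-1}$ carries $g_2$ to a thread, and this thread lies above $g$. So $Be^{-1}=A$. Hence $B=Ae$ and $g_2=g_1$. ∎

The germs and their links form a finite graph over $G$. Its components are called *sheets*. Every sheet contains a soft link. A germ $(u,A,s)$ is *active* for $\sigma\in\operatorname{Hom}(G,H)$ if $\sigma(u)\in A$. Linked germs are active together, so we may speak of active sheets.

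### 6.3 Active Sheets Embed in the Input

**Lemma 6.4.** *If germs $g=(v,A,s)$ and $g'=(v,B,t)$ lie in the same sheet and $A\cap B\ne\varnothing$, then $g=g'$. Consequently, an active sheet maps injectively to $G$.*

*Proof.* Choose a walk $C$ that carries $g$ to $g'$. By prefixing excursions of the form $WW^{-1}$, we can arrange two things. First, $C$ is a witness for $g$. Second, either $C$ has height at least $k_0$, or its range contains the range of every walk that lifts at $g$. Then $K_C$ has the block $B\times A$ with a factor $1+\kappa t(y)s(x)$, and $C^{-1}$ is a witness for $g'$.

We claim that $s$ and $t$ are nonconstant on $A\cap B$. This is clear if $A=B$. Otherwise $\theta_C\ne\theta_{C^{-1}}$. By Lemma 6.1, $C$ then has height less than $k_0$ and ends at a nonzero level. So the ranges of $C^{-1}$ and $CC$ are not contained in the range of $C$. It follows that $C^{-1}$ does not lift at $g$, and $C$ does not lift at $g'$. Lemma 6.3(c) proves the claim.

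The matrix $K_C\circ\theta_C\circ\theta_{C^{-1}}$ has the block $(A\cap B)\times(A\cap B)$. By Lemma 4.4 and (2.1), its factors are the restrictions of those factors of $K_C$ whose two coordinates remain nonconstant. Lemma 4.1(b) gives $t=\pm s$ on $A\cap B$. So $g=g'$ by Lemma 6.3(a).

In an active sheet, all cells over $v$ contain $\sigma(v)$, so there is at most one germ over each vertex. Also, a germ has at most one link over each step. ∎

**Lemma 6.5.** *Let $W$ be a walk from $u$ with $K_W(y,x)>0$. Then*
$$K_W^\flat(y,x)=\prod\bigl(1+\kappa t(y)s(x)\bigr).$$
*The product is over the germs $(u,A,s)$ with $x\in A$ and $A$ being $W$-closed for which $K_Ws=\kappa t$ and $0<|\kappa|<1$.*

*Proof.* Each such germ gives a factor of the block containing $(y,x)$, by Lemma 4.5. Distinct germs give distinct factors, by Lemma 6.3(a). Conversely, each column coordinate is a thread, and $W$ lifts at the germ above it by Lemma 6.3(b). ∎

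For a forward step $e$ we have $K_e^\flat(y,x)=M^\flat(x,y)$ on $D_v\times D_u$. This is because, by Lemma 4.2, restricting a block of $M^\flat$ to these sets keeps its coordinates jointly uniform. Hence, for every homomorphism $\sigma$,
$$\prod_{(u,v)\in E(G)}M^\flat(\sigma(u),\sigma(v))=\prod_{\Gamma\text{ active}}I_\Gamma(\sigma). \tag{6.2}$$
Here $I_\Gamma(\sigma)$ is the product of $1+\kappa s(\sigma(u))t(\sigma(v))$ over the soft links of the sheet $\Gamma$.

## 7 Summing Out the Sheets

In this section we replace each $I_\Gamma$ in (6.2) by a number $z(\Gamma)$. We first show that these numbers can be stored in admissible vertex weights. We then show that the replacement preserves the partition function.

### 7.1 The Ising Model of a Sheet

A *cluster* of a sheet $\Gamma$ is a component of the subgraph formed by all its germs and its hard links. Suppose $\Gamma$ is active for some homomorphism. Then it embeds in $G$, and by Lemma 4.5(a) we can change the signs of its bits so that all hard links have strength $1$. Whenever $\Gamma$ is active for $\sigma$, the values $s(\sigma(u))$ then agree throughout each cluster $S$. Call their common value the *spin* $\xi_S(\sigma)$. Thus
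$$I_\Gamma=\prod_{\text{soft links}}(1+\kappa\,\xi_S\xi_{S'}),$$
where $S,S'$ are the clusters at the ends of the link.

For every sheet that embeds in $G$ and admits such signs, let $z(\Gamma)>0$ be the average of this product over independent uniform spins. For every other sheet put $z(\Gamma)=1$; such a sheet is never active.

The *height* of a sheet or cluster is the supremum of the heights of its walks. Let $h(\Gamma)\ge1$ be the minimum of $k_0$ and the height of $\Gamma$.

**Lemma 7.1.** *Whether $\Gamma$ is active is determined by $\sigma_{h(\Gamma)}$. Every cluster $S$ of $\Gamma$ has height $r<h(\Gamma)$. If $\Gamma$ is active, then $\xi_S$ is determined by $\sigma_r(R(W_S))$, where $W_S$ is any walk of height $r$ in $S$.*

*Proof.* Take a walk $W$ of height $h(\Gamma)$ in $\Gamma$, starting at a germ $(u,A,s)$. The cell $A$ is $W$-closed, so Lemma 6.1 and (6.1) give the first claim.

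Let $W_0$ be a witness for this germ. Either $WW^{-1}W_0$ has the same range as $W$, or $W$ has height $k_0$. In both cases Lemma 6.1 shows that $A$ is a single $\theta_W$-class. So the lift of $W$ contains a soft link. Hence no cluster contains a walk of height $h(\Gamma)$.

Finally, the bit at the start of $W_S$ is constant on $\theta_{W_S}$-classes. Lemma 6.1 and (6.1) give the last claim. ∎

### 7.2 Sheet Values Are Admissible

Let $D_v^*$ be the set of $x\in D_v$ with $K_C(x,x)>0$ for every closed walk $C$ at $v$. It contains $\sigma(v)$ for every homomorphism $\sigma$. Only finitely many supports occur, so $\mathbf 1_{D_v^*}$ is admissible. We assume that all $D_v^*$ are nonempty, since otherwise $Z_M(G)=0$.

Let $g$ be a germ at $v$ whose cell meets $D_v^*$. By Lemma 6.4, every closed walk $C$ that lifts at $g$ carries $g$ to itself. Let $\kappa_g(C)$ be its strength, and put $\kappa_g(C)=0$ if $C$ does not lift. This *signature* is a multiplicative character of the monoid of closed walks at $v$. Since the sheet has a soft link, it takes some value of modulus strictly between $0$ and $1$.

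The signature determines the sheet of $g$ as a graph over $G$ with strengths, up to sign changes at its germs. Indeed, $W$ lifts exactly when $\kappa_g(WW^{-1})\ne0$. Two lifts with the same endpoint in $G$ end at the same germ exactly when $\kappa_g(WW'^{-1})\ne0$. The walks $Wee^{-1}W^{-1}$ determine the absolute strengths, and closed walks determine the signs around cycles.

**Lemma 7.2.** *Let $\zeta$ be any positive function of signatures. The vector that equals*
$$\prod_{g=(v,A,s):\ x\in A}\zeta(\kappa_g)$$
*for $x\in D_v^*$, and zero elsewhere, is admissible.*

*Proof.* For $x\in D_v^*$, let $n_\kappa(x)$ be the number of germs in this product with signature $\kappa$. Put $\varphi(\xi)=\log(1+\xi)$ for $|\xi|<1$, and $\varphi(\pm1)=0$. By Lemma 6.5,
$$\log K_C^\flat(x,x)=\sum_\kappa n_\kappa(x)\varphi(\kappa(C)).$$
The left side lies in the linear space $L$ of logarithms of admissible vectors with support $D_v^*$. It suffices to show that the finitely many functions $C\mapsto\varphi(\kappa(C))$ are linearly independent. Then each $n_\kappa$ lies in $L$, and so does $\sum_\kappa n_\kappa\log\zeta(\kappa)$.

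Suppose $\sum_\kappa c_\kappa\varphi(\kappa(C))=0$ for all $C$. The sequences $(\log(1+\xi^j))_{j\ge1}$ with $0<|\xi|<1$ are linearly independent. To see this, take the largest $|\xi|$ in a relation and let $j\to\infty$ through even and through odd values. Replacing $C$ by its powers therefore gives $\sum_{\kappa:\kappa(C)=\xi}c_\kappa=0$ for each such $\xi$. Consequently
$$\sum_\kappa c_\kappa\bigl(\kappa(C)-\kappa(C)^3\bigr)=0\quad\text{for all }C.$$
Repeated cubing never returns a signature to itself. So if some coefficient is nonzero, some $\kappa$ with $c_\kappa\ne0$ is not the cube of any signature with nonzero coefficient. The last display is then a nontrivial linear relation among distinct characters. This contradicts Dedekind's lemma. ∎

Order $V(G)$. For $x\in D_v^*$, let $y_v^{(k)}(x)$ be the product of $z(\Gamma)$ over the sheets $\Gamma$ such that $h(\Gamma)\le k$, the least vertex of the image of $\Gamma$ is $v$, and $\Gamma$ contains a germ $(v,A,s)$ with $x\in A$. Put $y_v^{(k)}=0$ outside $D_v^*$. By Lemmas 6.4 and 7.2, these vectors form a weight system, and
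$$y^{(k)}(\sigma)=\prod_{\Gamma\text{ active},\ h(\Gamma)\le k}z(\Gamma). \tag{7.1}$$

### 7.3 Independence of the Spins

**Lemma 7.3.** *Let $w$ be a weight system, and let $k\ge1$ be at most the height of $G$. Choose $\sigma\in\operatorname{Hom}(G,H)$ with probability proportional to $w(\sigma)$, and condition on $\sigma_k$. Consider the clusters of height less than $k$ in active sheets with $h(\Gamma)\ge k$. Their spins are independent and uniform.*

*Proof.* By Lemma 7.1, the conditioning fixes this family of clusters. We show that the product of the spins of any nonempty subfamily has mean zero.

Let $r<k$ be the least height in the subfamily. Choose walks $W_S$ as in Lemma 7.1, and fix a region $R=R(W_S)$ for one cluster of height $r$. Let $\mathcal S$ be the set of clusters of height $r$ in the subfamily that have this region. Condition further on $\sigma_{r+1}$ and on the labels of all regions of $V_r(G)$ other than $R$. This fixes the spins of the subfamily outside $\mathcal S$. By Lemmas 5.3 and 5.4, the label $m=\sigma_r(R)$ is distributed on $\Phi_R$ proportionally to an admissible function $f_R$.

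*Step 1: move the clusters to one vertex.* Fix $(v,i)\in R$. Choose a walk $W$ from $v$ that, started at $(v,i)$, stays in $R$ and visits all its levels.

Let $S\in\mathcal S$. Any walk in $R$ from the start of $W_S$ has range inside that of $W_S$. By Lemmas 6.1 and 4.5 it lifts through hard links. So $S$ contains a germ $g_S=(v,A_S,s_S)$ at which $W$ lifts through hard links. In particular, $s_S$ is constant on $\theta_W$-classes.

*Step 2: represent $\Phi_R$ by a cell.* For each parent $R^\pm$ that exists, choose a walk $W^\pm$ from $v$ whose range extends that of $W$ by one level in the corresponding direction. Let $A^\pm$ be the $\theta_{W^\pm}$-class of $\sigma(v)$, which is fixed by the conditioning. Let $A^*$ be the intersection of these one or two cells. By Lemma 6.1,
$$A^*=\{x\in D_v:\ell_W(x)\in\Phi_R\}.$$
By Lemma 5.3 each $m\in\Phi_R$ comes from a homomorphism, so $\ell_W$ maps $A^*$ onto $\Phi_R$.

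*Step 3: the $s_S$ restrict to distinct bits of $A^*$.* The sheet of $S$ has height greater than $r$. So some walk lifting at $g_S$ leaves the range of $W$. Stop it at its first exit and prefix it by $WW^{-1}$. The result has the range of $W^-$ or of $W^+$, say $W^-$.

It follows that $A^*\subseteq A^-\subseteq A_S$. The lift contains a soft link, because $S$ has height $r$. So $(v,A^-,s_S)$ is a thread below $g_S$.

Suppose $s_S$ is constant on $A^*$. Then $R^+$ exists and $A^*=A^-\cap A^+$. By Lemma 6.3(c), $W^+$ lifts at $g_S$ through hard links. This is impossible, since $W^+$ has height $r+1$. So $s_S$ restricts to a bit of $A^*$ by Lemma 4.4. Different clusters give different bits by Lemma 6.3(a).

*Step 4: average.* For $x\in D_v$, divide $f_R(\ell_W(x))$ by the size of the $\theta_W$-class of $x$. The resulting vector is admissible. When $x\in A^*$ is chosen with these weights, $\ell_W(x)$ has the distribution of $m$. Hence the values $s_S(x)$ have the distribution of the spins in $\mathcal S$. By Lemma 4.2, their product has mean zero. ∎

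**Lemma 7.4.** *For every weight system $w$,*
$$\sum_{\sigma\in\operatorname{Hom}(G,H)}w(\sigma)\prod_{\Gamma\text{ active}}I_\Gamma(\sigma)=\sum_{\sigma\in\operatorname{Hom}(G,H)}w(\sigma)\,y^{(k_0)}(\sigma).$$

*Proof.* Assume there is a homomorphism, as otherwise both sides vanish. For $0\le k\le k_0$ put
$$F_k=\sum_\sigma w(\sigma)\,y^{(k)}(\sigma)\prod_{\Gamma\text{ active},\ h(\Gamma)>k}I_\Gamma(\sigma).$$
The two sides are $F_0$ and $F_{k_0}$. We show that $F_{k-1}=F_k$. This is trivial if no sheet has $h(\Gamma)=k$.

Otherwise the height of $G$ is at least $k$. Apply Lemma 7.3 to the weight system $w\,y^{(k-1)}$, and condition on $\sigma_k$. By Lemma 7.1, this fixes the active sheets with $h(\Gamma)\ge k$ and the spins of their clusters of height at least $k$. Their remaining spins are independent and uniform. These include all spins of the sheets with $h(\Gamma)=k$.

Different sheets have disjoint sets of clusters. So in the conditional expectation, each $I_\Gamma$ with $h(\Gamma)=k$ may be replaced by its mean $z(\Gamma)$. By (7.1), this gives $F_{k-1}=F_k$. ∎

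## 8 Completing the Dichotomy

We now drop the standing assumption. We show that a failure of (C1) or (C2) gives hardness, and that the two conditions together give an algorithm.

### 8.1 Hardness Proof

**Lemma 8.1.** *If (C1) or (C2) fails, then $\mathrm{PlGH}(M)$ is #P-hard.*

*Proof.* If (C1) fails, it fails for an algebraic member of $\mathcal R$. Lemma 3.2 and Corollary 2.4(a) then apply.

Suppose that (C1) holds and that (C2) fails for $\theta$, $\eta$ and an algebraic vector $w$. For a $\theta$-class $a$ and an $\eta$-class $b$, put $B(a,b)=\sum_{x\in a\cap b}w(x)$. The matrix $N=\theta\operatorname{diag}(w)\eta$ is the pullback of $B$. So the blocks of $B$ are positive, and one of them has rank at least two. By Corollary 2.4(b), it suffices to compute $Z_B(F)$ for a connected two-sided digraph $F$ with at least one arc.

Build a planar grid with a row for each left vertex $u$ of $F$ and a column for each right vertex $v$. Join consecutive points of a row by arcs labeled $\theta$, and consecutive points of a column by arcs labeled $\eta$. At the point $(u,v)$, attach $k_{uv}$ loops labeled $N$, where $k_{uv}$ is the number of arcs from $u$ to $v$. Attach one more loop, whose weight at $x$ is $1/|[x]_\theta\cap[x]_\eta|$, or zero if either class is undefined. All these labels are algebraic members of $\mathcal R$, so they are realizable.

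A coloring of nonzero weight selects a $\theta$-class $a_u$ for each row and an $\eta$-class $b_v$ for each column. Summing within these classes gives
$$\sum_{(a_u),(b_v)}\ \prod_{u,v}B(a_u,b_v)^{k_{uv}}\,\mathbf 1[a_u\cap b_v\ne\varnothing].$$
If the product of the powers is nonzero, then connectivity of $F$ places all $a_u$ and $b_v$ in one block of $B$. That block is positive, so all the indicators equal $1$. The sum is therefore $Z_B(F)$. ∎

**Remark 8.2.** The matrix (1.1) has one block, whose factor pairs the second coordinate of the row with the first coordinate of the column. Lemma 4.1(b), whose proof uses only (C1), excludes this. So (C1) fails, and this matrix is #P-hard on planar digraphs.

### 8.2 The Algorithm

**Lemma 8.3.** *If (C1) and (C2) hold, then $\mathrm{PlGH}(M)$ is computable in polynomial time. If in addition all blocks of $M$ have rank one, then so is $\mathrm{GH}(M)$.*

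*Proof.* Let $G$ be connected, and put $w_v=\alpha^{\operatorname{outdeg}(v)}\circ\beta^{\operatorname{indeg}(v)}$ with $\alpha,\beta$ from (3.1). These vectors form a weight system. If all blocks of $M$ have rank one, then $M^\flat=\operatorname{supp}M$. In that case $Z_M(G)=\sum_\sigma w(\sigma)$, and Lemma 5.4 applies without any use of planarity.

In general, (3.1), (6.2) and Lemma 7.4 give
$$Z_M(G)=\sum_{\sigma\in\operatorname{Hom}(G,H)}w(\sigma)\,y^{(k_0)}(\sigma).$$
By Lemma 5.4, it remains to compute the vectors $y_v^{(k_0)}$ when $G$ is planar.

The cells, their bits and the possible kernels $K_e$ are finite data depending only on $M$. Hence there are $O(|V(G)|)$ triples, their links are computable in polynomial time, and all strengths lie in a fixed number field.

To test whether a triple is a thread, search the reachable pairs consisting of the current triple and the support of $K_W$. There are $O(|V(G)|)$ such pairs. The same search on pairs consisting of a vertex and a support finds $D_v^*$. Taking maximal threads gives the germs and the sheets.

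Finally, if a sheet embeds in $G$, then contracting its hard links leaves a planar multigraph. So Theorem 2.5 computes $z(\Gamma)$. ∎

### 8.3 Proof of the Main Theorem

*Proof of Theorem 1.1.* Conditions (C1) and (C2) are decidable by Section 3. If one of them fails, place $M$ in the third class and apply Lemma 8.1. If both hold and all blocks of $M$ have rank one, place $M$ in the first class and apply Lemma 8.3. Otherwise place $M$ in the second class. Then $\mathrm{PlGH}(M)$ is computable in polynomial time by Lemma 8.3, and $\mathrm{GH}(M)$ is #P-hard by Corollary 2.4(b). ∎

*Proof of Corollary 1.2.* If a $0$–$1$ matrix satisfies (C1), then its blocks are positive. They are therefore all-ones matrices and have rank one. So no $0$–$1$ matrix lies in the second class. ∎
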